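\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bl}{\bar\lambda_1}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{On the first eigenvalue of K\"ahler metrics of fixed volume}
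\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first eigenvalue of the Laplacian as a functional on the set of all K\"ahler metrics of unit volume on a closed manifold. In complex dimension one it is bounded, by the theorems of Hersch and Yang--Yau. We determine exactly on which rational and ruled surfaces it is bounded. On $\CP^2\#k\CPb$ this happens if and only if $k\le 9$, on $(T^2\times S^2)\#k\CPb$ if and only if $k\le 1$, and it never happens over a curve of higher genus. Moreover we prove that every projective manifold of dimension at least two has a blow-up on which the functional is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $2n$ and let $\lambda_1(g)$ be the first positive eigenvalue of its Laplacian. On an orientable surface the scale invariant quantity $\bl(g)=\lambda_1(g)\vol(M,g)^{1/n}$ is bounded in terms of the genus (\cite{He,YY}), whereas for $n\ge2$ it is unbounded on every manifold (\cite{CD}). All metrics on an oriented surface are K\"ahler, so one may hope to recover the two-dimensional picture by considering only K\"ahler metrics. Bourguignon, Li and Yau (\cite{BLY}) proved that $\lambda_1$ is bounded on each K\"ahler class of a projective manifold. Kokarev (\cite{Ko}) extended this to the higher eigenvalues, and Yuan (\cite{Yu}) has recently removed the assumption of projectivity. Polterovich (\cite{Po}) bounded $\lambda_1$ when a rational symplectic form is fixed and the complex structure varies. In all these estimates the bound depends on the cohomology class of the K\"ahler form.

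On a compact Hermitian symmetric space the K\"ahler--Einstein metric maximizes $\lambda_1$ in its class (\cite{AGL,BG}), and critical metrics within a class are studied in \cite{AJK}. Panelli and Podest\`a (\cite{PP}) let the class vary and fix only the volume. They decide when the K\"ahler--Einstein metric of a flag manifold is critical among invariant K\"ahler metrics, and they show that it is a maximum on $\SU(3)/T^2$. Further criticality results under the volume constraint are given in \cite{Li} and, without any homogeneity, in \cite{Na}. Behind this variational problem lies a more basic question, which is the direct analogue of the theorem of Yang and Yau: \emph{is $\bl$ bounded on the set of all K\"ahler metrics of a given closed manifold?} We are not aware of an earlier example where the answer is negative.

Our first main result, Theorem \ref{main1}, answers the question for all rational and ruled surfaces. The inequality $\bl(g)\le128\pi$ holds for every K\"ahler metric, with respect to any complex structure inducing the given orientation, on
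$$S^2\times S^2,\qquad \CP^2\#k\CPb\ \ (0\le k\le9),\qquad \text{the $S^2$-bundles over $T^2$},\qquad (T^2\times S^2)\#\CPb .$$
On every other rational or ruled four-manifold $\bl$ is unbounded, already for one fixed complex structure. In particular, Hersch's theorem has an analogue on the blow-up of the plane at nine points and has none at ten.

Our second result, Theorem \ref{main2}, shows that unboundedness occurs in every birational class: each projective manifold of dimension at least two has a blow-up which carries K\"ahler metrics of unit volume with arbitrarily large $\lambda_1$. We also obtain unboundedness on the product of any flag manifold with a surface of genus at least two, and on the simply connected minimal elliptic surfaces $E(k)$, $k\ge3$.

The upper bound rests on the method of Arezzo, Ghigi and Loi (\cite{AGL}), who take test functions from balanced maps to Grassmannians. At nine points maps to projective spaces are not sufficient, and we construct suitable systems of sections whose rank tends to infinity as the class degenerates. The large eigenvalues come from flat bundles over hyperbolic orbifolds. These are the spaces on whose resolutions Rollin and Singer (\cite{RS}) found scalar-flat K\"ahler metrics, and the examples with ten and with two blow-ups are theirs. We choose the holonomy to be dense, let the fibres grow, and control $\lambda_1$ by the Solovay--Kitaev theorem. An estimate of this kind was used by Dolgopyat (\cite{Do}) to study the mixing of compact group extensions.

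In Section \ref{prel} we collect an upper bound for $\lambda_1$ and some facts about degenerating metrics. The main results are proved in Section \ref{mainsection}.

\medskip
\noindent{\bf Notation.} All manifolds are connected. A K\"ahler metric $g$ with K\"ahler form $\omega$ has volume form $d\mu_g=\omega^n/n!$. A divisor and its cohomology class are denoted by the same letter. We write $a\lesssim b$ if $a/b$ is bounded above by a constant which does not depend on the parameters or on the test functions in question.

\section{Preliminaries}\label{prel}

\begin{definition}
If $X$ is a compact complex manifold of K\"ahler type, $\Lambda(X)\in(0,\infty]$ is the supremum of $\bl(g)$ over all K\"ahler metrics $g$ on $X$. If $M$ is a closed oriented smooth manifold, $\Lambda(M)$ is the supremum of $\Lambda(X)$ over all complex structures $X$ of K\"ahler type on $M$ which induce the given orientation.
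\end{definition}

We begin with upper bounds. Let $X$ be a compact K\"ahler manifold of complex dimension $n$. By a \emph{system} on $X$ we mean a nonzero finite dimensional complex vector space $V$ of $\bC^r$-valued meromorphic functions, for some $r$. A space of $\bC^r$-valued sections of a line bundle $\cO(D)$ is regarded as a system in the usual way. The \emph{rank} $\rho=\rk W$ of a nonzero subspace $W\subseteq V$ is the rank of the evaluation map $W\to\bC^r$ at a general point. The annihilator of the kernel of this map defines a meromorphic map
$$\Phi_W:X\dashrightarrow \mathrm{Gr}(\rho,W^*).$$
The products $w_1\wedge\dots\wedge w_\rho$, with $w_i\in W$, are meromorphic multiples of a single $\Lambda^\rho\bC^r$-valued function. Their coefficients span the linear system which defines $\Phi_W$ in Pl\"ucker coordinates. We denote its moving part by $M_W$, and for a nef class $L$ we put
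$$\deg_LW=\frac{M_W\cdot L^{n-1}}{(n-1)!},\qquad \mu_L(V)=\sup_{0\ne W\subseteq V}\frac{\deg_LW}{\rk W}.$$
If $\sigma$ is a modification of $X$ such that $\Phi_W\circ\sigma$ is holomorphic, then $M_W\cdot L^{n-1}$ is the intersection number of $(\Phi_W\circ\sigma)^*\cO(1)$ with $(\sigma^*L)^{n-1}$. Hence for a generically finite holomorphic map $f$ of degree $d$ onto $X$ we have
\begin{equation}\label{pull}
\mu_{f^*L}(f^*V)=d\,\mu_L(V).
\end{equation}

The next lemma is a form of the estimate in \cite{AGL}, which relies on the balanced bases of \cite{Wa}. We give the proof because we assume neither stability nor the absence of base points.

\begin{lemma}\label{upper}
If $V$ is a system on $X$ with $\dim V\ge2\rk V$, then every K\"ahler metric $g$ on $X$ satisfies
$$\lambda_1(g)\vol(X,g)\le8\pi\,\mu_{[\omega]}(V).$$
\end{lemma}

\begin{proof}
Among the nonzero subspaces of $V$ on which the ratio $\dim/\rk$ is maximal, choose one, $W$, of least dimension. Put $N=\dim W$ and $\rho=\rk W$. Then $N\ge2\rho$ and
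\begin{equation}\label{stable}
\rk W'>\frac\rho N\dim W'\qquad\text{for } 0\neq W'\subsetneq W .
\end{equation}
Fix a Hermitian product on $W^*$, let $p(x)\in\Lambda^\rho W^*$ be a unit Pl\"ucker vector of $\Phi_W(x)$, and set
$$\psi(a)=\int_X\log|a\cdot p(x)|\,d\mu_g,\qquad a\in\mathrm{SL}(W^*).$$
Let $A\ne0$ be Hermitian and traceless, with eigenvalues $a_1\ge\dots\ge a_N$, and let $w_1,\dots,w_N$ be the basis of $W$ dual to an orthonormal eigenbasis. The function $t\mapsto\psi(e^{tA})$ is convex. The coordinate $p_I$ is nonzero almost everywhere if the $w_i$, $i\in I$, are independent at a general point, and it vanishes identically otherwise. So the slope of this function at $+\infty$ is $\vol(X,g)$ times the maximum of $\sum_{i\in I}a_i$ over the independent sets $I$ with $\rho$ elements. Let $W_j$ be the span of $w_1,\dots,w_j$, and choose $I$ so that it contains exactly $\rk W_j$ of the first $j$ indices for every $j$. By \eqref{stable},
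$$\sum_{i\in I}a_i=\rho a_N+\sum_{j<N}(a_j-a_{j+1})\rk W_j>\frac\rho N\tr A=0 .$$
By convexity and by compactness of the set of directions, $\psi(e^A)>\psi(1)$ for all large $A$. Since $\psi$ is invariant under left multiplication by $\SU(W^*)$, it attains its minimum. After changing the Hermitian product we may assume that it does so at the identity. If $P(x)$ is the orthogonal projection onto $\Phi_W(x)$, the vanishing of $d\psi$ says that $P-\frac\rho N\mathrm{Id}$ has mean value zero.

As $\Phi_W$ is holomorphic outside an analytic subset, $|dP|^2d\mu_g$ equals $4\pi\,\Phi_W^*\omega_{FS}\wedge\omega^{n-1}/(n-1)!$ there, where $\omega_{FS}$ is the invariant form in $c_1(\cO(1))$. Thus the entries of $P$ are bounded functions in $W^{1,2}(X)$, of total energy $4\pi\deg_{[\omega]}W$. Using them as test functions, we get
$$\lambda_1(g)\,\rho\Big(1-\frac\rho N\Big)\vol(X,g)\le4\pi\deg_{[\omega]}W ,$$
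and $1-\rho/N\ge\frac12$.
\end{proof}

\begin{remark}\label{flag}
Suppose that the closure of the K\"ahler cone of $X$ is generated by finitely many nonzero base point free divisors $D_i$, as happens for flag manifolds, Fano manifolds and projective toric manifolds. Then $\Lambda(X)<\infty$, and this already follows from \cite{BLY}. Indeed, let $L=\sum x_iD_i$ be a K\"ahler class and let $x_1$ be its largest coefficient. Then $x_1D_1\cdot L^{n-1}\le L^n\lesssim x_1^n$, and a pencil in $|D_1|$ gives $\lambda_1\lesssim1/x_1\lesssim(L^n)^{-1/n}$.
\end{remark}

We now turn to lower bounds. For a possibly incomplete Riemannian manifold $(U,g)$ of finite volume, $\lambda_1(U,g)$ denotes the infimum of the Rayleigh quotients of the nonzero functions in $W^{1,2}(U)$ with mean value zero. Removing a proper analytic subset from a compact K\"ahler manifold or orbifold does not change $W^{1,2}$, so it does not change $\lambda_1$.

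Let $g_t$ be metrics on a compact manifold $X$ which converge, as $t\to0$, to a metric $g$ on a connected open subset $U$, smoothly on compact sets. Suppose that there is no concentration outside $U$, in the following sense.
\begin{itemize}
\item[$(*)$] If $t_j\to0$ and the norms of $u_j$ in $W^{1,2}(X,g_{t_j})$ are bounded, then for every $\varepsilon>0$ there is a compact set $K\subset U$ with $\limsup_j\int_{X\setminus K}u_j^2\,d\mu_{g_{t_j}}\le\varepsilon$.
\end{itemize}
Then
\begin{equation}\label{semi}
\vol(X,g_t)\to\vol(U,g),\qquad\liminf_{t\to0}\lambda_1(X,g_t)\ge\lambda_1(U,g).
\end{equation}
The first assertion is $(*)$ for $u_j=1$. For the second, take normalized first eigenfunctions with bounded eigenvalues. A subsequence converges weakly in $W^{1,2}_{\mathrm{loc}}(U)$ and strongly in $L^2_{\mathrm{loc}}(U)$. By $(*)$ the limit has norm one and mean value zero, and its energy is at most the lower limit of the eigenvalues. We shall use \eqref{semi} in two situations.

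\begin{lemma}\label{glue}
Let $(Z,g)$ be a compact K\"ahler orbifold of complex dimension two with isolated cyclic singularities. Let $\widetilde Z$ be obtained by taking the minimal resolution of the singular points and blowing up finitely many smooth points. Then $\widetilde Z$ has K\"ahler metrics $g_t$ which agree with $g$ outside neighbourhoods of radius $O(t)$ of these points, and for which
$$\vol(\widetilde Z,g_t)\to\vol(Z,g),\qquad\liminf_{t\to0}\lambda_1(\widetilde Z,g_t)\ge\lambda_1(Z,g).$$
In particular $\Lambda$ does not decrease when a point of a K\"ahler surface is blown up.
\end{lemma}

\begin{proof}
Near each of the points, $Z$ is a neighbourhood of the origin in $\bC^2/\Pi$, with $\Pi\subset\mathrm U(2)$ finite, and $\omega=i\partial\bar\partial(|z|^2+\psi)$ with $\psi=O(|z|^3)$. The corresponding modification $N$ of $\bC^2/\Pi$ is the blow-up of an ideal supported at the origin and generated by invariant monomials $p_j$. It carries a K\"ahler form $\eta$ which equals $i\partial\bar\partial|z|^2$ for $|z|\ge1$. To see this, let $q_i$ be invariant monomials generating the ring of invariants. On the unit ball, take as potential a regularized maximum of $|z|^2$ and $\frac12+\delta\sum|q_i|^2$, and add $\delta'\chi\log\sum|p_j|^2$. Here $\chi$ is a radial cut-off function equal to $1$ near the origin, and $0<\delta'\ll\delta\ll1$.

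Define $\omega_t$ on $\{|z|\le t\}$ as the pull-back of $t^2\eta$ by $z\mapsto z/t$, and as $\omega$ on $\{|z|\ge2t\}$. On the annulus $A_t=\{t\le|z|\le2t\}$ interpolate by cutting off $\psi$. This changes the flat form by $O(t)$, so $\omega_t$ is K\"ahler for small $t$.

It remains to check $(*)$. By the scale invariant extension operator from an annulus to a ball, the restrictions of the $u_j$ to $\{|z|\ge t_j\}$ extend to a bounded sequence in $W^{1,2}(Z)$. This sequence is precompact in $L^2(Z)$, so its squares are uniformly integrable. In particular $\int_{A_{t_j}}u_j^2\to0$. On the region $N_t=\{|z|\le2t\}\subset\widetilde Z$ the metric $t^{-2}g_t$ is uniformly equivalent to a fixed metric on a fixed compact manifold with boundary. The Poincar\'e inequality gives
$$\int_{N_t}u^2\lesssim\int_{A_t}u^2+t^2\int_{N_t}|\nabla u|^2 ,$$
so $\int_{N_{t_j}}u_j^2\to0$, and $(*)$ follows.
\end{proof}

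The second situation is needed only for Theorem \ref{main2}.

\begin{lemma}\label{degenerate}
Let $(X,\eta)$ be a compact K\"ahler manifold and let $\alpha$ be a smooth closed semipositive $(1,1)$-form which is positive on the complement $U$ of a proper analytic subset. Then \eqref{semi} holds for the K\"ahler metrics $\alpha+t\eta$, with limit $(U,\alpha)$.
\end{lemma}

\begin{proof}
We use the uniform Sobolev inequality of Guo, Phong, Song and Sturm (\cite[Theorem 2.1]{GPSS}), in the following special case. Consider a family of K\"ahler forms $\omega\lesssim\eta$ with $\omega^n\ge\gamma\,\eta^n$, where $\gamma\ge0$ is a fixed continuous function whose zero set lies in a proper analytic subset. Then there is $q>1$ such that $\|u\|_{L^{2q}(\omega)}\lesssim\|u\|_{W^{1,2}(\omega)}$, uniformly in the family. This applies to $\alpha+t\eta$, $0<t\le1$, with $\gamma=\alpha^n/\eta^n$, and $(*)$ follows from H\"older's inequality.
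\end{proof}

Finally we recall the Solovay--Kitaev theorem. Let $G$ be a compact connected semisimple Lie group with a bi-invariant metric, and let $S$ be a finite symmetric set which generates a dense subgroup. Then there is $A>0$ such that, for $0<\varepsilon<1$, the words in $S$ of length
\begin{equation}\label{SK}
O\big(1+\log^A(1/\varepsilon)\big)
\end{equation}
are $\varepsilon$-dense in $G$. The main theorems use only the case of $\SU(2)$, or equivalently of $\SO(3)$, where one can take $A=4$ (\cite{Ki,DN}). For general $G$ see \cite{Do,Va}.

\section{The main results}\label{mainsection}

We first describe the source of large eigenvalues. Let $(F,g_F)$ be a compact K\"ahler manifold on which a compact connected group $G$ of holomorphic isometries acts transitively. Let $\Gamma$ be a cocompact Fuchsian group acting on the hyperbolic plane $\bH$, and let $\theta$ be a homomorphism from $\Gamma$ to the group of holomorphic isometries of $F$. The compact orbifold
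$$Z_\theta=(\bH\times F)/\Gamma$$
carries the K\"ahler metrics $g_b=g_\bH+b\,g_F$, $b>0$, whose volume is proportional to $b^{\dim_\bC F}$. Fix a finite symmetric generating set $S$ of $\Gamma$, and suppose that $\theta(\Gamma)\cap G$ is dense in $G$. Let $\ell(\varepsilon)\geq1$ be the least integer such that the elements $\theta(\gamma)\in G$, with $\gamma$ of word length at most $\ell(\varepsilon)$, are $\varepsilon$-dense in $G$.

\begin{lemma}\label{flat}
For all $b,\varepsilon>0$ we have $\lambda_1(Z_\theta,g_b)\gtrsim\big(\ell(\varepsilon)^2+b\,\varepsilon^2\big)^{-1}$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\bH$ be a compact fundamental domain, and let $D$ be a disc containing $\Omega$ and all $\gamma\Omega$, $\gamma\in S$. A function on $Z_\theta$ is a function $u$ on $\bH\times F$ with $u(\gamma z,\theta(\gamma)s)=u(z,s)$. All integrals and gradients below refer to $g_\bH$ and $g_F$. Put
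$$\cE_\bH=\int_{\Omega\times F}|\nabla_\bH u|^2,\qquad\cE_F=\int_{\Omega\times F}|\nabla_Fu|^2 .$$
The Rayleigh quotient of $u$ for $g_b$ is $(\cE_\bH+b^{-1}\cE_F)/\int_{\Omega\times F}u^2$.

Let $\varphi(s)$ be the mean value of $u(\cdot,s)$ on $D$. As $D$ is covered by finitely many translates of $\Omega$, the Poincar\'e inequality on $D$ and Jensen's inequality give
\begin{equation}\label{mean}
\int_{D\times F}|u-\varphi|^2\lesssim\cE_\bH,\qquad\|\nabla\varphi\|^2\lesssim\cE_F .
\end{equation}
For $\gamma\in S$ and $z\in\Omega$ we write
$$\varphi(\theta(\gamma)s)-\varphi(s)=\big(\varphi(\theta(\gamma)s)-u(\gamma z,\theta(\gamma)s)\big)+\big(u(z,s)-\varphi(s)\big).$$
Integrating the square over $\Omega\times F$, we obtain $\|\varphi\circ\theta(\gamma)-\varphi\|\lesssim\cE_\bH^{1/2}$. By the triangle inequality, the same bound multiplied by $\ell$ holds for words of length $\ell$. Moreover $\|\varphi\circ a-\varphi\|\lesssim\varepsilon\|\nabla\varphi\|$ if $a\in G$ is at distance at most $\varepsilon$ from the identity. Therefore
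$$\|\varphi\circ a-\varphi\|\lesssim\ell(\varepsilon)\,\cE_\bH^{1/2}+\varepsilon\,\cE_F^{1/2}\qquad\text{for every }a\in G .$$
The average of $\varphi\circ a$ over $G$ is a constant $c$. Together with \eqref{mean} this gives
$$\int_{\Omega\times F}|u-c|^2\lesssim\ell(\varepsilon)^2\cE_\bH+\varepsilon^2\cE_F\le\big(\ell(\varepsilon)^2+b\varepsilon^2\big)\big(\cE_\bH+b^{-1}\cE_F\big).\qedhere$$
\end{proof}

When $G$ is semisimple and $\theta(\Gamma)$ is a dense subgroup of $G$, we take $\varepsilon=b^{-1/2}$ and use \eqref{SK}. We get
\begin{equation}\label{log}
\lambda_1(Z_\theta,g_b)\gtrsim(\log b)^{-2A}\qquad(b\ge2).
\end{equation}
Since the volume grows like a power of $b$, it follows that $\bl(g_b)\to\infty$.

\begin{example}
Let $F=G/H$ be a flag manifold with an invariant K\"ahler metric, where $G$ is semisimple and simply connected, and let $\Sigma$ be a closed orientable surface of genus at least two. The group $\Gamma=\pi_1(\Sigma)$ surjects onto a free group of rank two, and $G$ has a dense subgroup with two generators (\cite{Ku}). So there is $\theta:\Gamma\to G$ with dense image. Every principal $G$-bundle over $\Sigma$ is trivial, hence $Z_\theta$ is diffeomorphic to $\Sigma\times F$. Thus $\Lambda(\Sigma\times F)=\infty$, and the metrics responsible are locally homogeneous. By contrast, $\bl$ is bounded on the K\"ahler metrics of the flag manifold itself (Remark \ref{flag}).
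\end{example}

\begin{example}
Let $k\ge3$ and $F=G=\bC/\bZ[i]$, and let $\Gamma$ be generated by involutions $\gamma_1,\dots,\gamma_{2k}$ with $\gamma_1\cdots\gamma_{2k}=1$. Put $\theta(\gamma_j)(s)=c_j-s$, where
$$(c_1,\dots,c_5)=(0,\alpha,\alpha^2,i\alpha,i\alpha^2),\qquad\alpha=2^{1/3},$$
and the remaining $c_j$ are chosen so that $\sum(-1)^jc_j=0$. The pair $(\alpha,\alpha^2)$ is badly approximable. By transference (\cite[Chapter V]{Ca}) the numbers $p\alpha+q\alpha^2$, $|p|,|q|\le\ell$, are $O(\ell^{-2})$-dense modulo $1$. Hence $\ell(\varepsilon)\lesssim\varepsilon^{-1/2}$ for $\varepsilon\le1$, and the choice $\varepsilon=b^{-1/3}$ gives $\bl(g_b)\gtrsim b^{1/6}$. The minimal resolution of $Z_\theta$ is a minimal elliptic surface over $\CP^1$ with $2k$ fibres of type $I_0^*$ and no multiple fibres, so it is diffeomorphic to $E(k)$. By Lemma \ref{glue}, $\Lambda(E(k))=\infty$.
\end{example}

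We now come to the algebraic statement from which all our upper bounds follow.

\begin{proposition}\label{nine}
Let $Y$ be a rational surface with $K_Y^2=0$ which contains a smooth irreducible curve $C\in|-K_Y|$ whose normal bundle is not torsion. For every nef class $L\in H^2(Y,\bR)$ with $L^2>0$ there is a system $V$ on $Y$ such that
$$\dim V\ge2\rk V,\qquad\mu_L(V)\le8\sqrt{L^2}.$$
\end{proposition}

\begin{proof}
The curve $C$ is elliptic and nef, and $y:=L\cdot C$ is positive by the Hodge index theorem. If $D\cdot C>0$, then $K_Y-D$ is not effective, so the Riemann--Roch theorem gives
\begin{equation}\label{RR}
h^0(D)\ge1+\tfrac12(D^2+D\cdot C).
\end{equation}

Like every rational surface with $K^2=0$, the surface $Y$ has a basis $H,E_1,\dots,E_9$ of its Picard group with intersection matrix $\mathrm{diag}(1,-1,\dots,-1)$ and $C=3H-\sum E_i$. For any such basis, $H$ and the $E_i$ are effective by \eqref{RR}. As $L^2>0$, only finitely many integral classes $H$ with $H^2=1$ have $|L\cdot H|$ below a given bound. We may therefore choose the basis so that $L\cdot H$ is minimal. Write $L=aH-\sum b_iE_i$ with $b_1\ge\dots\ge b_9\ge0$. The quadratic transformation replaces $H$ by $2H-E_1-E_2-E_3$, so minimality gives $a\ge b_1+b_2+b_3$. Put
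$$D_0=H,\quad D_1=H-E_1,\quad D_2=2H-E_1-E_2,\quad D_j=3H-E_1-\dots-E_j\quad(3\le j\le8).$$
Then
\begin{equation}\label{dec}
L=eC+\sum_{j=0}^8x_jD_j,
\end{equation}
where $e=b_9=L\cdot E_9$, $x_0=a-b_1-b_2-b_3$, and $x_j=b_j-b_{j+1}$ for $1\le j\le8$. All these coefficients are nonnegative. By \eqref{RR}, $h^0(D_j)\ge2$ for every $j$. The numbers $D_j\cdot C$ are $3,2,4,6,5,4,3,2,1$, and their sum is $30$. Intersecting \eqref{dec} with $L$ and with $C$, we find
\begin{equation}\label{three}
L^2\ge ey,\qquad L^2\ge x_j\,D_j\cdot L\quad(0\le j\le8),\qquad y\le30\max_jx_j .
\end{equation}

Suppose first that $y\ge4\sqrt{L^2}$, and let $x_j$ be the largest of $x_0,\dots,x_8$. By \eqref{three}, $D_j\cdot L\le30L^2/y\le8\sqrt{L^2}$. So we can take for $V$ any two-dimensional subspace of $H^0(D_j)$.

From now on we assume that $y<4\sqrt{L^2}$. We need two facts.

(a) \emph{If $D$ moves in a linear system of positive dimension without fixed components, then $D\cdot L\ge e$.} Indeed $D$ is nef. If $D\cdot C=0$, the Hodge index theorem gives $D\sim jC$ for an integer $j\ge1$, because $C$ is primitive. But $h^0(jC)=1$, since the normal bundle of $C$ is not torsion. Hence $D\cdot C\ge1$, and (a) follows from \eqref{dec}.

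(b) \emph{There is a $(-1)$-curve $E$ with $E\cdot L\le e$.} An effective divisor in the class $E_9$ has an irreducible component $E$ with $E\cdot C=1$ and $E\cdot L\le e$. If $E$ is not a $(-1)$-curve, then $E^2\ge1$ by adjunction, and $h^0(E)\ge2$ by \eqref{RR}. Since $h^0(C,\cO_C(E))=1$, the class $E-C$ is then effective. It has degree one on $C$, and its intersection with $L$ is at most $e-y$. We repeat the argument with this class. The process stops, because $y>0$ and $L$ is nef.

Put
$$r=\big\lceil\sqrt{L^2}/y\big\rceil,\qquad m=2r-1 .$$
The line bundle $\cO(mC+E)$ has degree $2r-2$ on $E\cong\CP^1$, and it has at least $m+1$ independent sections by \eqref{RR}. Let $v\in H^0(E,\cO(r-1))\otimes\bC^r$ be the section whose components form a basis of $H^0(E,\cO(r-1))$. We define
$$V=\big\{\sigma\in H^0(Y,\cO(mC+E))\otimes\bC^r\ :\ \sigma|_E=q\,v\ \text{ for some }q\in H^0(E,\cO(r-1))\big\}.$$
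The sections $qv$ form a subspace of dimension $r$ in $H^0(E,\cO(2r-2))\otimes\bC^r$, which has dimension $rm$. Therefore
$$\dim V\ge r(m+1)-(rm-r)=2r\ge2\rk V .$$

Let $W\subseteq V$ be a nonzero subspace of rank $\rho$. Along $E$ all elements of $W$ are multiples of $v$, so every product $\sigma_1\wedge\dots\wedge\sigma_\rho$ of elements of $W$ vanishes to order at least $\rho-1$ on $E$. These products are thus sections of $\cO(\rho mC+E)\otimes\Lambda^\rho\bC^r$. The values of $W$ at a general point span a $\rho$-dimensional subspace of $\bC^r$, and this defines a rational map $\Psi:Y\dashrightarrow\mathrm{Gr}(\rho,\bC^r)$. Represent $\Psi$ by a section $\pi$ of $\cO(D)\otimes\Lambda^\rho\bC^r$ whose components have no common divisor. Then each of the products is of the form $s\pi$ with $s\in H^0(\rho mC+E-D)$. As $L$ is nef,
$$\deg_LW\le\rho my+(E-D)\cdot L .$$
There are three cases.
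\begin{itemize}
\item If $\Psi$ is not constant, then $D\cdot L\ge e\ge E\cdot L$ by (a) and (b), so $\deg_LW\le\rho my$.
\item If $\Psi$ is constant and $\rho<r$, the elements of $W$ take values in a fixed proper subspace of $\bC^r$. The values of $v$ span $\bC^r$, so the elements of $W$ vanish on $E$. They are sections of $\cO(mC)\otimes\bC^r$, and again $\deg_LW\le\rho my$.
\item If $\rho=r$, then $D=0$ and $\deg_LW\le rmy+e$.
\end{itemize}
By the choice of $r$ and by \eqref{three}, we conclude that
$$\mu_L(V)\le my+\frac er\le\big(2\sqrt{L^2}+y\big)+\frac{ey}{\sqrt{L^2}}\le7\sqrt{L^2}.\qedhere$$
\end{proof}

\begin{remark}
Systems of rank one cannot give this estimate. If $L=C+\varepsilon L_0$ with $L_0$ ample, then $L^2\to0$ as $\varepsilon\to0$, while by the proof of (a) every moving divisor $D$ has $D\cdot L\ge1$.
\end{remark}

We can now prove our first main result.

\begin{theorem}\label{main1}
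Let $M$ be the oriented four-manifold underlying a rational or ruled complex surface, not necessarily minimal. Then $\Lambda(M)<\infty$ if and only if $M$ is one of
$$S^2\times S^2,\qquad\CP^2\#k\CPb\ \ (0\le k\le9),\qquad\text{an $S^2$-bundle over $T^2$},\qquad(T^2\times S^2)\#\CPb .$$
In these cases $\Lambda(M)\le128\pi$. In all the other cases $M$ carries a complex structure $X$ with $\Lambda(X)=\infty$.
\end{theorem}

\begin{proof}
We first prove unboundedness. By Lemma \ref{glue} it is enough to consider the two $S^2$-bundles over a surface of genus at least two and the manifolds $(T^2\times S^2)\#2\CPb$ and $\CP^2\#10\CPb$. By \eqref{log} and Lemma \ref{glue}, it suffices to realize each of them as the minimal resolution $\widetilde Z_\theta$ of some $Z_\theta$, where $F=\CP^1$ and $\theta:\Gamma\to\SO(3)$ has dense image.

Suppose that $\theta$ is injective on finite subgroups. The fibre of $Z_\theta\to\bH/\Gamma$ over a cone point then contains two singular points. For a cone point of order $2$ both are of type $A_1$, and the resolution adds two curves. For a cone point of order $3$ they are of types $A_2$ and $\frac13(1,1)$, and the resolution adds three curves. If there are $k_2$ and $k_3$ such cone points and no others, then $\widetilde Z_\theta$ is a ruled surface over the curve $\bH/\Gamma$, of genus $h$ say, with Euler number
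\begin{equation}\label{euler}
4-4h+2k_2+3k_3 .
\end{equation}
Recall also that an infinite proper closed subgroup of $\SO(3)$ is conjugate to $\SO(2)$ or to $\mathrm O(2)$.

Let $\Gamma$ be a surface group of genus $h\ge2$. Choose $a_1,b_1\in\SU(2)$ which generate a dense subgroup. Every element of $\SU(2)$ is a commutator, so for each sign there are $a_2,b_2$ with $[a_1,b_1][a_2,b_2]=\pm1$. Sending the remaining generators to the identity, we obtain homomorphisms to $\SO(3)$ with dense image. The sign is the second Stiefel--Whitney class, so both $S^2$-bundles occur.

Let $\Gamma=\langle\alpha,\beta\mid[\alpha,\beta]^2\rangle$, so that $h=1$, $k_2=1$, $k_3=0$. Let $a$ be a rotation by an angle $\phi\in(\pi/2,\pi)$ with $\phi/\pi$ irrational. As $b$ varies, the real part of the quaternion $[a,b]$ takes all values between $\cos\phi<0$ and $1$. So we can choose $b$ such that $[a,b]$ is a half-turn, and we put $\theta(\alpha)=a$, $\theta(\beta)=b$. If $a$ and $b$ lay in a conjugate of $\mathrm O(2)$, then $[a,b]$ would be $1$ or $a^2$. Hence the image is dense. By \eqref{euler}, $\widetilde Z_\theta$ is diffeomorphic to $(T^2\times S^2)\#2\CPb$.

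Let $\Gamma=\langle\gamma_1,\dots,\gamma_4\mid\gamma_1^2,\gamma_2^2,\gamma_3^2,\gamma_4^3,\gamma_1\gamma_2\gamma_3\gamma_4\rangle$, so that $h=0$, $k_2=3$, $k_3=1$. Let $d$ be a rotation of order three and let $c$ be a half-turn. The angle of $cd$ is a nonconstant continuous function of the axis of $c$, so we can assume that $cd$ has infinite order. Write $(cd)^{-1}=ab$ as a product of two half-turns, and send $\gamma_1,\dots,\gamma_4$ to $a,b,c,d$. If the image lay in a conjugate of $\mathrm O(2)$, then $d$ and $cd$ would have the same axis. Then $c$ would commute with $d$, and $(cd)^6=1$. Hence the image is dense. By \eqref{euler}, $\widetilde Z_\theta$ is a rational surface with Euler number $13$, so it is diffeomorphic to $\CP^2\#10\CPb$.

\medskip
We now prove the upper bound. Let $(X,g)$ be a K\"ahler surface whose underlying oriented manifold is in the list. The Kodaira dimension of a K\"ahler surface is a smooth invariant (\cite{FQ,FM}). So $X$ is either rational with $K_X^2\ge0$, or a $\CP^1$-bundle over an elliptic curve blown up at most once. By Lemma \ref{glue} we may assume that $K_X^2=0$ in the first case, and that there is exactly one blow-up in the second. By the stability theorem of Kodaira and Spencer (\cite[Theorem 15]{KS}), in any deformation of $X$ the metric $g$ extends to a smooth family of K\"ahler metrics on the nearby fibres, and $\bl$ is continuous along this family. It is therefore enough to prove the bound for a dense set of members of some family containing $X$.

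In the rational case, $X$ is obtained from a Hirzebruch surface by eight successive blow-ups. We deform the Hirzebruch surface to $\mathbb F_0$ or $\mathbb F_1$ and move the centres of the blow-ups. In this way we may assume that $X$ is the blow-up of $\CP^2$ at nine very general points. These lie on a smooth cubic, whose strict transform has a normal bundle which is not torsion. Proposition \ref{nine} and Lemma \ref{upper}, with $L=[\omega]$ and $L^2=2\vol(X,g)$, give
$$\bl(g)\le64\sqrt2\,\pi .$$

In the elliptic case, $X$ has one reducible fibre, made of two $(-1)$-curves. Contracting the appropriate one, we present $X$ as the blow-up at a point $p$ of the projectivization of a rank two bundle of degree zero on an elliptic curve $B$. Any two such bundles lie in an irreducible family. A general member is semistable, hence an extension of two line bundles of degree zero, and the extension splits when these are distinct (\cite{At}). So we may assume that the ruled surface is $\mathbb P(\cO\oplus N)$, where $N$ has degree zero and is not torsion, and that $p$ does not lie on the two distinguished sections $C_0,C_\infty$. Write $B=\bC/\mathcal L$ and let $\chi$ be the unitary character of the lattice $\mathcal L$ which defines $N$. Then
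$$\mathbb P(\cO\oplus N)=(\bC\times\CP^1)/\mathcal L,\qquad l\cdot(u,z)=(u+l,\chi(l)z),$$
and after a translation in $u$ and a dilation in $z$ we have $p=(0,1)$.

The involution $\iota(u,z)=(-u,1/z)$ interchanges $C_0$ and $C_\infty$. It has eight isolated fixed points, one of which is $p$, and its differential at each of them is $-1$. Let $\widehat X$ be the blow-up of all eight points. It dominates $X$, and $f:\widehat X\to Y=\widehat X/\iota$ is a double cover of a smooth surface, ramified along the eight exceptional curves. The surface $Y$ is rational, since it is ruled over $B/{\pm1}=\CP^1$. The $\iota$-invariant form $du\wedge dz/z$ has simple poles along $C_0$ and $C_\infty$, and on $\widehat X$ it has simple zeros along the ramification curves. It descends to a form on $Y$ whose divisor is $-C$, where $C=f(C_0)$. The map $f$ identifies a neighbourhood of $C_0$ with a neighbourhood of $C$, so $C$ is smooth, with normal bundle $N^{\pm1}$. In particular $K_Y^2=0$, and Proposition \ref{nine} applies to $Y$.

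The space $H^2(\widehat X,\bR)$ is spanned by the fibre, the common class of $C_0$ and $C_\infty$, and the exceptional curves. All of these are $\iota$-invariant. So the pull-back of $[\omega]$ to $\widehat X$ is $f^*L$ for a nef class $L$ on $Y$, and $L^2=\frac12[\omega]^2=\vol(X,g)$. We pull back the system given by Proposition \ref{nine} and regard it as a system $V$ on $X$. By \eqref{pull}, $\mu_{[\omega]}(V)\le16\vol(X,g)^{1/2}$, and Lemma \ref{upper} gives $\bl(g)\le128\pi$.
\end{proof}

\subsection{The case of arbitrary projective manifolds}
We now transfer the example on $\CP^2\#10\CPb$ to an arbitrary birational class by means of a branched cover. In general a branched cover may have a much smaller first eigenvalue than its base. We avoid this by making the cover totally ramified along a divisor transverse to the hyperbolic direction.

\begin{theorem}\label{main2}
Let $X$ be a projective manifold of dimension $n\ge2$. Then there is a composition $\widetilde X\to X$ of blow-ups with smooth centres such that $\Lambda(\widetilde X)=\infty$.
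\end{theorem}

\begin{proof}
Let $\widetilde Z_\theta$ be the rational surface constructed in the proof of Theorem \ref{main1}, and put $Y=\widetilde Z_\theta\times\CP^{n-2}$. Fix a point $o\in\bH/\Gamma=\CP^1$ which is not a cone point, and let $\Delta\cong\CP^1\times\CP^{n-2}$ be the fibre of $Y$ over $o$. Near $o$ the fibration $Y\to\CP^1$ is trivial in the Zariski topology. So $\bC(Y)=k(w)$, where $k$ is purely transcendental over $\bC$ of degree $n-1$, $w$ is a coordinate on the base, and $\Delta$ corresponds to the place $w=0$.

Choose rational functions $z_1,\dots,z_n$ on $X$ which are local coordinates centred at a point $x$, and identify $k$ with $\bC(z_2/z_1,\dots,z_n/z_1)$. Then $\bC(X)$ is the function field of a smooth projective curve over $k$. The order of vanishing at $x$ is a valuation which is trivial on $k$ and has residue field $k$, so it is a $k$-rational point $P$ of this curve. By the Riemann--Roch theorem there is a nonconstant function whose only pole is $P$, of order $d$ say. Sending $1/w$ to this function, we get a rational map $X\dashrightarrow Y$ of degree $d$ which is totally ramified over $\Delta$. By Hironaka's theorem it becomes a morphism $f:\widetilde X\to Y$ after blow-ups with smooth centres.

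A general point of $\Delta$ has a product neighbourhood $Q=Q_1\times Q_2$, where $Q_1$ is a disc in $\bH$ and $Q_2$ is a ball in $\CP^1\times\CP^{n-2}$, over which $f$ has the form
$$f^{-1}(Q)\ni(\tau,\zeta)\longmapsto(w,\zeta)=(\tau^d,\zeta).$$
Let $U\subset Y$ be the largest open set over which $f$ is an unramified covering. Its complement is a proper analytic subset, and $U\supset Q\setminus\Delta$. By \eqref{log} and Lemma \ref{glue}, for every $b\ge2$ there is a K\"ahler metric $h_b$ on $Y$ which equals $g_\bH+b\,g_{\CP^1}+g_{\CP^{n-2}}$ on $Q$ and satisfies
$$b\lesssim\vol(Y,h_b)\lesssim b,\qquad\lambda:=\lambda_1(Y,h_b)\gtrsim(\log b)^{-2A}.$$
We claim that
\begin{equation}\label{cover}
\lambda_1\big(f^{-1}(U),f^*h_b\big)\gtrsim(1+1/\lambda)^{-1},
\end{equation}
with a constant independent of $b$.

Let $u\in W^{1,2}(f^{-1}(U),f^*h_b)$ have energy $\cE$, and let $u_1,\dots,u_d$ be its local branches over $U$. The functions
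$$\bar u=\frac1d\sum u_i,\qquad v=\Big(\sum(u_i-\bar u)^2\Big)^{1/2}$$
are well defined on $U$ and satisfy $d|\nabla\bar u|^2+|\nabla v|^2\le\sum|\nabla u_i|^2$. So they belong to $W^{1,2}(Y)$ and have energy at most $\cE$. If $c$ and $c'$ are their mean values, then
\begin{equation}\label{base}
\int_Y(\bar u-c)^2\le\cE/\lambda,\qquad\int_Y(v-c')^2\le\cE/\lambda .
\end{equation}
For almost every $\zeta$ we apply the Poincar\'e inequality to $u(\cdot,\zeta)$ on the $\tau$-disc. The Dirichlet integral is conformally invariant, and the pull-back of the area form of $g_\bH$ is bounded. Hence, if $u_0(\zeta)$ is the Euclidean mean value of $u(\cdot,\zeta)$, integration in $\zeta$ gives
$$\int_Qv^2\le\int_{f^{-1}(Q)}(u-u_0)^2\lesssim\cE .$$
The constant does not depend on $b$, because only derivatives in the hyperbolic direction are involved. Since $\vol(Y)\lesssim\vol(Q)$, this inequality and \eqref{base} yield
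$$c'^2\vol(Y)\lesssim\int_Qv^2+\int_Q(v-c')^2\lesssim(1+1/\lambda)\,\cE .$$
Therefore
$$\int_{f^{-1}(U)}(u-c)^2=d\int_Y(\bar u-c)^2+\int_Yv^2\lesssim(1+1/\lambda)\,\cE ,$$
which proves \eqref{cover}.

Finally we fix $b$ and apply Lemma \ref{degenerate} to the pull-back of the K\"ahler form of $h_b$. For $t$ small we obtain a K\"ahler metric $g$ on $\widetilde X$ with $\vol(\widetilde X,g)\gtrsim b$ and $\lambda_1(g)\gtrsim(\log b)^{-2A}$. Thus $\bl(g)\gtrsim b^{1/n}(\log b)^{-2A}$, and this tends to infinity with $b$.
\end{proof}

By a theorem of Kodaira, every compact K\"ahler surface can be deformed to a projective one. So Theorem \ref{main2} and Lemma \ref{glue} give the following

\begin{corollary}
If $M$ is the oriented four-manifold underlying a compact K\"ahler surface, then $\Lambda(M\#k\CPb)=\infty$ for all sufficiently large $k$.
\end{corollary}

\begin{remark}
Theorem \ref{main1} determines the least such $k$ when the Kodaira dimension is negative. We do not determine it for the other surfaces, and we do not expect the constant $128\pi$ to be sharp.
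\end{remark}

\end{document}
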